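# What a Causal Graph Determines about Covariate Adjustment: Complete Criteria and Minimax Regret for Propensity-Weighted Estimands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okubo (2026) exhibited one causal graph in which no adjustment set is optimal for the average treatment effect on the treated (ATT) under every compatible law. We settle the question for every graph, with or without hidden variables, and every smooth positive propensity weight. We give a necessary and sufficient graphical condition for one valid pretreatment set to be at least as efficient as another under all laws. For a nonconstant weight, the sets that survive the usual pruning of outcome-irrelevant covariates can be ranked in any order by a faithful law. A uniformly optimal set therefore exists exactly when only one set survives, which is decidable in polynomial time. In a fully observed graph this means that the O-set consists of parents of the treatment. Whenever the O-set is observed, it minimizes the worst-case variance ratio against the best valid set, and we compute that ratio. For the ATT in a fully observed graph with propensities in $[c,1-c]$, the ratio is $1$ if all permitted effect modifiers are parents of the treatment and $1/c$ otherwise. Overlap weights are covered by fixing the weight at the full-covariate propensity.

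**Keywords:** adjustment set; average treatment effect on the treated; directed acyclic graph; efficiency bound; minimax regret; overlap weights

## 1 Introduction

How much can a causal graph say about the precision of an adjusted estimator? For the average treatment effect (ATE) in a fully observed directed acyclic graph (DAG), it names a set $O$ that is best under every compatible law (Henckel, Perković, and Maathuis 2022; Rotnitzky and Smucler 2020). The same papers give a sufficient condition for ordering two valid sets. With hidden variables an optimal set may not exist. Smucler, Sapienza, and Rotnitzky (2022) gave sufficient conditions for existence, and Runge (2021) characterized existence for an information criterion. Kim et al. (2026) have now proved that Runge's conditions characterize existence for the nonparametric variance of interventional means and their fixed contrasts, and that deciding existence is coNP-complete.

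Less is known when the target population depends on the propensity score. Exclusion restrictions change the ATT bound (Hahn 2004), and an added outcome predictor can raise or lower the variance of an ATT estimator (White and Lu 2011; Kitagawa and Muris 2016). Okubo (2026) brought these facts into the graphical theory. His Theorem 2 gives a four-vertex DAG with two faithful laws whose ATT-optimal sets differ. His Theorem 3 shows that $O$ is ATT-optimal in the absence of effect modification, and his Corollary 7 shows that supplementation can fail for every nonconstant weight. He conjectures that the derivative of the weight separates graph-only from law-dependent optimality. He also leaves open an efficiency theory for overlap weights fixed at a reference propensity.

These results do not identify the graphs that have an optimal set, the comparisons that survive in other graphs, or the worst-case cost of using $O$. We obtain four results.

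*First, a complete comparison criterion* (Theorem 1). For every weight and any two valid sets, we decide from the graph whether one is at least as efficient as the other under all laws. To our knowledge the criterion is new for the ATE as well.

*Second, every ranking occurs* (Theorem 2). For a nonconstant weight, the bounds of the pruned valid sets can be prescribed arbitrarily, up to a common additive constant, in every DAG.

*Third, the graphs with an optimal set* (Theorem 3, Proposition 1). The criterion is the same for all nonconstant weights. Without hidden variables it reads $O\subseteq\mathrm{pa}(A)$. With hidden variables it can be checked in polynomial time.

*Fourth, the exact minimax regret* (Theorem 4). The set $O$ is minimax for any declared collection of possible effect modifiers. Okubo's nonexistence and optimality statements are the two extreme cases.

Sections 2–3 define the estimands and their bounds. Section 4 compares two sets, Section 5 treats rankings and existence, and Section 6 treats regret. Section 7 adds two results for hidden variables, and Section 8 concludes. Appendix A contains the proofs.

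## 2 Setup

### 2.1 Causal model and separation

Let $G$ be a finite DAG with a binary treatment $A$ and a real outcome $Y$ that descends from $A$. Write $X$ for the nondescendants of $A$, and $Z\subseteq X$ for those that are observed. Adjustment sets are subsets of $Z$. We call $G$ *fully observed* if $Z=X$.

A *law* is a structural equation model on $G$ with independent errors, such that $E\{Y(a)^2\}<\infty$ and $\pi=P\{A=1\mid\mathrm{pa}(A)\}$ is bounded away from $0$ and $1$. Variables other than $A$ and $Y$ have unrestricted standard Borel state spaces. A law is *finite* if every variable takes finitely many values.

The *causal vertices* are those other than $A$ on directed paths from $A$ to $Y$. Let $O$ be the set of their parents in $X$. This is the O-set, and it may contain hidden vertices. The pair $(Y(0),Y(1))$ is a function of $O$ and of errors independent of $(X,A)$. Conversely, any such pair can be realized by letting the mediators pass their inputs on to $Y$.

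For $U\subseteq X$, let $G^m(U)$ be the moral graph of the ancestral set $\mathrm{an}(U)$, which includes $U$. For possibly overlapping $U,W,S\subseteq X$, write $U\perp_G W\mid S$ if every path from $U$ to $W$ in $G^m(U\cup W\cup S)$ meets $S$. Endpoints count, and a single vertex is a path. Equivalently, $U\cap W\subseteq S$ and $S$ $d$-separates $U\setminus S$ from $W\setminus S$ (Lauritzen et al. 1990). The relation implies conditional independence. It obeys the usual rules of symmetry, decomposition, weak union, contraction and composition.

### 2.2 Estimands and valid adjustment sets

For $S\subseteq Z$ put
$$e_S=P(A=1\mid S),\qquad \mu_a(S)=E(Y\mid A=a,S),\qquad \sigma_a^2(S)=\mathrm{var}(Y\mid A=a,S),$$
and $\tau_S=\mu_1(S)-\mu_0(S)$. A *weight* is a continuously differentiable function $h:(0,1)\to(0,\infty)$. The weights $1$, $e$, $1-e$ and $e(1-e)$ give the ATE, the ATT, the effect on the controls (ATC) and the overlap-weighted effect (ATO) of Li, Morgan, and Zaslavsky (2018).

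**Definition 1 (core).** For $U,S\subseteq X$, the *core* $C_U(S)$ consists of the vertices that are the first member of $S$ on some path from $U$ in $G^m(U\cup S)$.

Directly from the definition, a subset $B\subseteq S$ satisfies $U\perp_G S\mid B$ if and only if $B\supseteq C_U(S)$.

Define a reference set $N$ and a reference propensity $r$ by
$$
N=\begin{cases}\mathrm{pa}(A)&h\text{ affine},\\ C_{\mathrm{pa}(A)}(Z)&h\text{ not affine},\end{cases}
\qquad r=P(A=1\mid N).
$$
Thus $r=\pi$ in the first case and $r=e_Z$ in the second. The two cases coincide when $\mathrm{pa}(A)$ is observed. The estimand is
$$
\psi=E[h(r)\{Y(1)-Y(0)\}]/D,\qquad D=E\{h(r)\}.
$$
For affine $h$ this is the usual ATE, ATT, ATC or mixture. For other weights it is the canonical-weight estimand proposed in Okubo (2026, sec. 7). It never depends on the adjustment set.

**Definition 2 (valid and reduced sets).** A set $S\subseteq Z$ is *valid* if
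$$
O\perp_G \mathrm{pa}(A)\cup N\mid S. \tag{1}
$$
It is *reduced* if also $C_O(S)=S$. We write $\mathcal B$ for the class of reduced sets and assume that a valid set exists.

When $N=\mathrm{pa}(A)$, condition (1) is the back-door criterion, which for pretreatment sets is the adjustment criterion of Shpitser, VanderWeele, and Robins (2010). To see this, delete the arrows out of $A$ and moralize the ancestors of $\{A,Y\}\cup S$. The neighbors of $A$ are $\mathrm{pa}(A)$, and the causal vertices form a connected set whose neighbors are $O$. Any extra edges within $X$ join two members of $\mathrm{pa}(A)$ or two members of $O$.

Condition (1) asks for more only when $h$ is not affine and a parent of $A$ is hidden. The added separation then makes the weight conditionally independent of the potential outcomes.

The core $C_O(S)$ of a valid set is what remains after the pruning procedure of Henckel, Perković, and Maathuis (2022). Lemmas 2(a) and 3(c) below show that it belongs to $\mathcal B$.

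### 2.3 The comparison framework

Adjusting for $S$ means estimating the functional
$$
\chi_S=E\{h(e_Z)\,\tau_S\}/E\{h(e_Z)\}.
$$
The weight uses all observed covariates, and the outcome regressions use $S$. For affine $h$, the tower property replaces $e_Z$ by $e_S$, so $\chi_S$ is exactly the functional studied by Okubo.

Let $V(S)$ be the efficiency bound for $\chi_S$ in the nonparametric model for $(Z,A,Y)$. As in the earlier literature, the graph guides the choice of $S$ but is not imposed on the estimator. A valid set is *uniformly optimal* if it minimizes $V$ among valid sets under every law.

## 3 The bounds and their calculus

Define
$$
K(x)=h(x)^2+h'(x)^2x(1-x),\qquad \rho(x)=K(x)/h(x)^2,
$$
and put $h_S=E\{h(r)\mid S\}$ and $k_S=E\{K(r)\mid S\}$. Note that $\rho(x)\ge1$, with strict inequality exactly when $h'(x)\neq0$.

**Lemma 1 (the bound).** If $S$ is valid, then $\chi_S=\psi$ and
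$$
D^2V(S)=E\Big[k_S(\tau_S-\psi)^2+h_S^2\Big\{\frac{\sigma_1^2(S)}{e_S}+\frac{\sigma_0^2(S)}{1-e_S}\Big\}\Big]. \tag{2}
$$

For the ATT this is the bound of Hahn (1998). For $S=Z$ it is the bound of Wang, Liu, and Yang (2025).

**Lemma 2 (deletion and supplementation).**

(a) If $S$ is valid, $B\subseteq S$ and $O\perp_G S\mid B$, then $B$ is valid and $V(B)\le V(S)$.

(b) If $S\subseteq T$ are valid and $N\perp_G T\mid S$, then, with $\Delta_a=\mu_a(T)-\mu_a(S)$,
$$
D^2\{V(T)-V(S)\}=E\Big[k_S(\Delta_1-\Delta_0)^2-h_S^2\Big\{\frac{\Delta_1^2}{e_S}+\frac{\Delta_0^2}{1-e_S}\Big\}\Big]. \tag{3}
$$
For constant $h$, the validity of $T$ follows from the other hypotheses, and $V(T)\le V(S)$.

For affine weights these statements are due to Rotnitzky and Smucler (2020) and Okubo (2026). For the ATO, part (a) shows that deleting an instrument never loses efficiency once the weight is fixed.

## 4 A complete comparison criterion

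**Definition 3 (information order).** For $U,S,T\subseteq X$, write $S\preceq_U T$ if $U\perp_G S\mid T'$ for some $T'\subseteq T$.

Equivalently, every path from $U$ to $S$ in $G^m(U\cup S)$ meets $T$. Indeed, that graph is a subgraph of $G^m(U\cup S\cup T')$, and for the converse one takes $T'=T\cap\mathrm{an}(U\cup S)$. One graph search therefore decides the relation.

A *fair sign* is a variable uniform on $\{-1,1\}$, and $\|\cdot\|$ is the $L_2$ norm.

**Lemma 3 (the order is complete).**

(a) If $S\preceq_U T$, then $\|E(f\mid S)\|\le\|E(f\mid T)\|$ under every law and for every square-integrable function $f$ of $U$.

(b) If $S\not\preceq_U T$, there is a finite law of $X$ with a fair sign $g$ that is a function of $U$, is also a function of $S$, and is independent of $T$.

(c) The relation $\preceq_U$ is a preorder. Two sets are equivalent under it if and only if they have the same core, and $C_U\{C_U(S)\}=C_U(S)$.

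Part (a) is a data-processing inequality of the kind used by Poh and Horvitz (1996). Part (b) routes a parity secret-sharing scheme through the graph. Related constructions appear in completeness proofs for $d$-separation (Geiger and Pearl 1990) and for the value of information (van Merwijk, Carey, and Everitt 2022).

**Theorem 1 (uniform comparison).** Let $S$ and $T$ be valid.

(a) For constant $h$, $V(S)\le V(T)$ under every law if and only if
$$S\preceq_N T\quad\text{and}\quad T\preceq_O S.$$

(b) For nonconstant $h$, $V(S)\le V(T)$ under every law if and only if
$$S\preceq_N T\quad\text{and}\quad C_O(S)=C_O(T).$$

When the condition fails, $V(S)>V(T)$ under some finite, strictly positive law that is faithful to $G$.

*Proof.* Appendices A.4 and A.5. $\square$

In both parts the better set must reveal no more about treatment. For the ATE it may reveal more about the outcome. For any other weight it must reveal exactly as much.

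The proof of (a) also shows that every uniform ATE comparison follows from two applications of the sufficient criterion of Henckel, Perković, and Maathuis (2022), through one intermediate set. Kim et al. (2026) construct separating laws for comparisons with their candidate optimum. Theorem 1 applies to every pair, including in graphs with no optimum.

## 5 Rankings and the existence of an optimal set

By Lemma 2(a), some reduced set is optimal at each law. The graph says nothing about which one.

**Theorem 2 (every ranking occurs).** Let $h$ be nonconstant and let $t:\mathcal B\to\mathbb R$ be arbitrary. There are a finite law and a constant $v$ such that
$$
V(S)=v+t\{C_O(S)\}\qquad\text{for every valid }S.
$$
Every strict ranking of $\mathcal B$ is the ranking by $V$ under some finite, strictly positive, faithful law.

*Proof.* Appendix A.6. $\square$

Hence $\mathcal B$ is a smallest list of sets guaranteed to contain an optimum. It can be large. If $Z=X$ consists of $n$ roots whose only child is $Y$, all $2^n$ subsets are reduced.

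**Corollary 1.** Finding an ATT-optimal valid set is NP-hard, even when the structural equations are given.

**Theorem 3 (existence).** Let $h$ be nonconstant. A uniformly optimal set exists if and only if $\mathcal B$ has a single member, and that member is then uniformly optimal. If $G$ is fully observed, this happens if and only if
$$
O\subseteq\mathrm{pa}(A).
$$

*Proof.* If $\mathcal B=\{B\}$, Lemma 2(a) gives $V(B)\le V(S)$ for every valid $S$. If $\mathcal B$ has two members, Theorem 2 rules out every candidate.

In a fully observed graph, $O$ is reduced, and a valid set has core $O$ exactly when it contains $O$. By (1), every valid set contains $O\cap\mathrm{pa}(A)$, and $\mathrm{pa}(A)$ is valid. So all valid sets contain $O$ if and only if $O\subseteq\mathrm{pa}(A)$. $\square$

Okubo's four-vertex graph has one vertex in $O\setminus\mathrm{pa}(A)$. Theorem 3 shows that such a vertex always destroys uniform optimality in a fully observed graph, and that nothing else does.

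*Remark 1 (the derivative conjecture).* A rule that selects a uniformly optimal set in every fully observed DAG exists if and only if $h'\equiv0$. Sufficiency is the ATE theorem, and necessity follows from Theorem 3. The conclusion also holds for Okubo's set-indexed estimands, which use $h(e_S)$ as the weight. The exact construction in Theorem 2 has a constant propensity, and there his bound coincides with (2).

## 6 The cost of using the ATE-optimal set

Fix $c\in(0,1/2)$ and a set $M\subseteq O$ of possible effect modifiers. Let $\mathcal P(M,c)$ be the class of laws for which $c\le\pi\le1-c$ and $E\{Y(1)-Y(0)\mid X\}$ is a function of $M$. The choice $M=O$ leaves the effect unrestricted, and $M=\varnothing$ means no effect modification.

The *regret* of a valid set is
$$
R(S)=\sup_{\mathcal P(M,c)}\ \frac{V(S)}{\min_{T\text{ valid}}V(T)},
$$
with $0/0=1$ and $x/0=\infty$ for $x>0$. Define
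$$
\Lambda_0=\max_{c\le x\le1-c}\rho(x),\qquad
\Lambda_1=\sup_\nu\frac{\int K\,d\nu}{(\int h\,d\nu)^2},
$$
where $\nu$ ranges over probability measures on $[c,1-c]$. Call a valid set *incomplete* if it omits a vertex of $M$.

**Theorem 4 (minimax regret).** Suppose $O\subseteq Z$. For every weight,
$$
\min_{S\text{ valid}}R(S)=R(O)=
\begin{cases}
1&\text{if there is no incomplete set},\\
\Lambda_0&\text{if there are incomplete sets and all contain }N,\\
\Lambda_1&\text{otherwise.}
\end{cases}
$$
Every valid set that omits a vertex of $O$ has infinite regret.

*Proof.* Appendix A.7. $\square$

**Corollary 2.** Let $G$ be fully observed and $h$ nonconstant on $[c,1-c]$. Some valid set is optimal throughout $\mathcal P(M,c)$ if and only if $M\subseteq\mathrm{pa}(A)$, and $O$ is then such a set. If $M\not\subseteq\mathrm{pa}(A)$, the minimax regret is as follows.

| Estimand | $h(e)$ | Minimax regret |
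|---|---|---|
| ATT | $e$ | $1/c$ |
| ATC | $1-e$ | $1/c$ |
| ATO | $e(1-e)$ | $1/\{c(1-c)\}-3$ |

For the ATT, the case $M=\varnothing$ recovers the optimality statement in Okubo's Theorem 3. The corollary shows that arbitrary effect modification by parents of the treatment can be allowed, and that no further vertex of $O$ can be.

The penalty for using $O$ is 14.4 percent in Okubo's principal example. With $c=0.05$, its worst case is a factor of exactly 20 in every fully observed graph with $O\not\subseteq\mathrm{pa}(A)$.

## 7 Hidden variables

Theorems 1–3 allow any vertices of $X$ to be hidden. The existence criterion can be checked without listing $\mathcal B$.

**Proposition 1.** For nonconstant $h$, one can decide in time polynomial in the size of $G$ whether a uniformly optimal set exists, and find one if it does.

By contrast, Kim et al. (2026) prove coNP-completeness for constant weights, in a setting that also admits certain descendants of the treatment as covariates.

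When part of $O$ is hidden, the graph still determines whether regret is finite.

**Proposition 2.** Take $M=O$. For every weight and every valid $S$, $R(S)<\infty$ if and only if $T\preceq_O S$ for all valid $T$.

Both propositions are proved in Appendix A.8.

## 8 Discussion

*For practice.* Pruning a valid set to its core never hurts. For a nonconstant weight, any choice between two reduced sets needs information about the law. One sufficient piece of information is that the effect is modified only by parents of the treatment, in which case an observed O-set is optimal. Without such information, an observed O-set remains the minimax choice. Omitting one of its members risks an unbounded variance ratio, whereas keeping all of them risks at most the factor in Theorem 4.

*For theory.* The two orders $\preceq_N$ and $\preceq_O$ account for all uniform comparisons. The weight determines whether additional outcome information is always beneficial. When $h'$ does not vanish identically, the quadratic form in (3) takes both signs, and Lemma 3 lets those signs be assigned independently across the reduced sets.

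*Limitations and extensions.* We treat one binary treatment and pretreatment covariates. Our constructions use large finite state spaces, so fewer rankings may be possible if, for example, all covariates are binary. We compare efficiency bounds and do not give rate conditions for estimating $\chi_S$ with nonaffine weights and continuous covariates. When part of $O$ is hidden, we determine whether regret is finite but not its value.

## Appendix A: Proofs

Write $\xi_S=(e_S,h_S)=E\{(r,h(r))\mid S\}$ for $S\subseteq Z$.

We often combine independent structural models for $X$, called *layers*, by letting each vertex record the tuple of its values in all layers. The result is again a structural model on the same graph. Vertices that are assigned nothing are constant.

### A.1 Proof of Lemma 1

Put
$$
H_S=\frac{A\{Y-\mu_1(S)\}}{e_S}-\frac{(1-A)\{Y-\mu_0(S)\}}{1-e_S},\qquad L=h(e_Z)+h'(e_Z)(A-e_Z).
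$$
Along a regular submodel with score $s$, we have $\dot e_Z=E\{(A-e_Z)s\mid Z\}$ and $\dot\tau_S=E(H_Ss\mid S)$. Also $E\{h(e_Z)\mid S\}=h_S$, by the tower property when $h$ is affine and because $r=e_Z$ otherwise. The quotient rule gives
$$
D\dot\chi_S=E[\{L(\tau_S-\chi_S)+h_SH_S\}s].
$$
The expression in braces has mean zero. Divided by $D$, it is therefore the unique influence function in the nonparametric model.

In both cases $L=h(r)+h'(r)(A-r)$, since for affine $h$ this expression does not depend on $r$. Hence $L$ is a function of $(A,N)$. Conditioning on $X$ in the affine case, and on $Z$ otherwise, gives $E(L^2\mid S)=k_S$.

By (1), $(Y(0),Y(1))$ is independent of $(A,N)$ given $S$. Thus $\mu_a(S)$ and $\sigma_a^2(S)$ are the conditional mean and variance of $Y(a)$ given $S$, and $\chi_S=\psi$. Moreover $E(H_S\mid S,A,N)=0$, so the two terms of the influence function are orthogonal. Their second moments give (2). $\square$

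We record a special case. Suppose $\pi\equiv p$ and $Y(a)=\sum_j u_{aj}g_j$, where the $g_j$ are orthonormal, mean-zero functions of $O$. Suppose $E(g_j\mid S)$ equals $g_j$ for $j\in J_S$ and $0$ for all other $j$. Then $\psi=0$ and
$$
V(S)=\rho(p)\sum_{j\in J_S}(u_{1j}-u_{0j})^2+\sum_{j\notin J_S}\Big(\frac{u_{1j}^2}{p}+\frac{u_{0j}^2}{1-p}\Big). \tag{4}
$$

### A.2 Proof of Lemma 2

(a) Contraction and decomposition, applied to $O\perp_G S\mid B$ and (1), show that $B$ is valid. The conditional moments of $Y(a)$ given $S$ equal those given $B$. Therefore
$$
D^2V(S)=E\{K(r)(\tau_B-\psi)^2\}+E\{F_B(\xi_S)\}, \tag{5}
$$
where
$$
F_B(x,u)=\frac{u^2\sigma_1^2(B)}{x}+\frac{u^2\sigma_0^2(B)}{1-x}.
$$
The maps $u^2/x$ and $u^2/(1-x)$ are jointly convex. Conditional Jensen then gives
$$
E\{F_B(\xi_Q)\}\le E\{F_B(\xi_{Q'})\}\qquad\text{whenever }B\subseteq Q\subseteq Q'\subseteq Z. \tag{6}
$$
Take $Q=B$ and $Q'=S$.

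(b) The separation gives $\xi_T=\xi_S$ and $k_T=k_S$. Also $E(\Delta_a\mid S)=0$ and $\sigma_a^2(S)=E\{\sigma_a^2(T)+\Delta_a^2\mid S\}$. Substituting in (2) gives (3).

For constant $h$ we have $N=\mathrm{pa}(A)$. Composition gives $N\perp_G O\cup T\mid S$, and weak union shows that $T$ is valid. Finally $k_S=h_S^2$, and Cauchy–Schwarz gives
$$
(\Delta_1-\Delta_0)^2\le\frac{\Delta_1^2}{x}+\frac{\Delta_0^2}{1-x}\qquad(0<x<1). \tag{7}
$$
Hence (3) is nonpositive. $\square$

### A.3 Proof of Lemma 3

(a) Choose $T'\subseteq T$ with $U\perp_G S\mid T'$. Then $E(f\mid S)=E\{E(f\mid T')\mid S\}$, so
$$\|E(f\mid S)\|\le\|E(f\mid T')\|\le\|E(f\mid T)\|.$$

(b) There is a path $v_0,\dots,v_k$ in $G^m(U\cup S)$ that avoids $T$, with $v_0\in U$, $v_k\in S$ and $k\ge0$. Let each $v_i$ generate and record an independent fair sign $b_i$.

For each $i\ge1$, the definition of the moral graph provides $w_i\in\mathrm{an}(U\cup S)$ such that $v_{i-1},v_i\in\{w_i\}\cup\mathrm{pa}(w_i)$. Let $w_i$ record $d_i=b_{i-1}b_i$. Copy $d_i$ along a directed path from $w_i$ to a vertex of $U\cup S$. Let $I$ be the set of indices for which that final vertex lies in $U$. Since $b_0d_1\cdots d_k=b_k$, we may define
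$$
g=b_0\prod_{i\in I}d_i=b_k\prod_{i\notin I}d_i. \tag{8}
$$
The first expression is a function of $U$, and the second is a function of $S$.

The vertices of $T$ record only some of the $d_i$. The vector $(b_0,d_1,\dots,d_k)$ is uniform on $\{-1,1\}^{k+1}$, so $g$ is fair and independent of $T$.

(c) By (a) and (b), $S\preceq_U T$ is equivalent to the norm inequality holding for all laws and all $f$. This property is reflexive and transitive.

A set is equivalent to its core, by Definition 1. If $B_1\subseteq C_U(S)$ and $U\perp_G C_U(S)\mid B_1$, contraction gives $U\perp_G S\mid B_1$. Hence $B_1=C_U(S)$, and taking the core is idempotent.

It remains to show that two equivalent cores $B,B'$ are equal. Choose $B''\subseteq B'$ with $U\perp_G B\mid B''$. Then $B'\preceq_U B\preceq_U B''$, so a subset of $B''$ separates $U$ from $B'$. Since $B'$ is its own core, $B''=B'$.

Thus $U\perp_G B\cup B'\mid B'$, which gives $C_U(B\cup B')\subseteq B'$. This subset separates $U$ from $B'$, so it equals $B'$. By symmetry it also equals $B$. $\square$

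### A.4 Proof of Theorem 1: sufficiency

*Nonconstant weights.* Let $B$ be the common core. Choose $T'\subseteq T$ with $N\perp_G S\mid T'$. By weak union we may enlarge $T'$ to contain $B$. Then $\xi_{S\cup T'}=\xi_{T'}$, and (6) gives
$$
E\{F_B(\xi_S)\}\le E\{F_B(\xi_{S\cup T'})\}=E\{F_B(\xi_{T'})\}\le E\{F_B(\xi_T)\}.
$$
Now apply (5) to $S$ and to $T$.

*Constant weights.* Choose inclusion-minimal $S'\subseteq S$ and $T'\subseteq T$ with
$$O\perp_G T\mid S',\qquad N\perp_G S\mid T'.$$
We claim that also
$$
N\perp_G S'\mid T,\qquad O\perp_G T'\mid S. \tag{9}
$$

By minimality and the observation after Definition 3, $S'\subseteq\mathrm{an}(O\cup T)$. Take $s\in S'\setminus T$. By minimality again, some path from $O$ to $T$ in $G^m(O\cup T)$ avoids $S'\setminus\{s\}$. Stop this path at its first vertex in $T$. It must still contain $s$, so $s$ is joined to $O$ by a path that avoids $T$.

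If the first statement in (9) failed, some such $s$ would also be joined to $N$ by a path that avoids $T$. Both paths lie in $G^m(N\cup O\cup T)$, which contradicts the validity of $T$. The second statement follows by exchanging $(O,S)$ with $(N,T)$.

Consider the sequence
$$
T\ \longrightarrow\ T\cup S'\ \longrightarrow\ T'\cup S'\ \longrightarrow\ T'\cup S\ \longrightarrow\ S.
$$
The first step is a supplementation and the last is a deletion, by (9). Weak union gives $O\perp_G T\mid T'\cup S'$ and $N\perp_G S\mid T'\cup S'$. So the second step is a deletion and the third is a supplementation. By Lemma 2, every set in the sequence is valid and no step increases $V$. $\square$

### A.5 Proof of Theorem 1: necessity

By Lemma 3(c), failure of the stated condition puts us in one of three cases.

*Case 1: $T\not\preceq_O S$.* Lemma 3(b) gives a fair sign $g$ that is a function of $O$ and of $T$, and is independent of $S$. Take $\pi\equiv1/2$ and $Y(0)=Y(1)=g$. By (4), $V(T)=0$ and $V(S)=4$.

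*Case 2: $h$ is nonconstant and $S\not\preceq_O T$.* Take $g$ to be a function of $O$ and of $S$, independent of $T$. Choose $p$ with $h'(p)\ne0$. Set $\pi\equiv p$, $Y(1)=pg$ and $Y(0)=-(1-p)g$. By (4), $V(S)=\rho(p)>1=V(T)$.

*Case 3: $S\not\preceq_N T$.* Let $Y(0)=Y(1)$ be a fair sign independent of $(X,A)$. For every valid $Q$,
$$
D^2V(Q)=E\{F(\xi_Q)\},\qquad F(x,u)=\frac{u^2}{x}+\frac{u^2}{1-x}.
$$
The function $F$ is strictly convex on $(0,1)\times(0,\infty)$. Indeed, equality in the convexity inequality for both summands requires two points to have equal values of $u/x$ and of $u/(1-x)$, so the points coincide. Since $E(\xi_S)=E(\xi_T)$, it suffices to make $\xi_T$ constant and $\xi_S$ nonconstant.

Take a fair sign $g$ that is a function of $N$ and of $S$, and is independent of $T$. If $N=\mathrm{pa}(A)$, the choice $\pi=1/2+g/4$ finishes the argument.

Otherwise $h$ is not affine and $N=C_{\mathrm{pa}(A)}(Z)$. The propensity $\pi$ may then be unable to depend on $g$ directly. Instead we let $g$ control how much $Z$ reveals about $\pi$.

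Call the layer just constructed the *base*. Let $\mathcal X$ be the finite set of base values of $N$ at which $g=1$. Choose $p$ and $\delta>0$ such that
$$
|\mathcal X|\delta<\min(p,1-p),\qquad \gamma:=\tfrac12\{h(p+\delta)+h(p-\delta)\}-h(p)\ne0.
$$
Such a choice exists. There is a compact interval on which $h$ is not affine, and if all sufficiently small second differences vanished there, continuity would make $h$ affine on it.

For each $x\in\mathcal X$ and $m\in N$, add a layer with fresh errors. Call it *open* when the base value of $m$ is $x_m$, and *closed* otherwise. By Definition 1, there is a path $v_0,\dots,v_k=m$ from $\mathrm{pa}(A)$ in $G^m(\mathrm{pa}(A)\cup Z)$ whose only vertex in $Z$ is $m$. Run the construction of A.3(b) on this path, with $\mathrm{pa}(A)$ and $Z$ in place of $U$ and $S$, modified as follows.

- If $k\ge1$, replace $d_k$ by a fresh fair sign when the layer is closed. This is allowed because $w_k$ is $m$ or a child of $m$. Put $\eta_{x,m}=b_0\prod_{i\in I}d_i$.
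- If $k=0$, put $\eta_{x,m}=b_0$ when the layer is open and $\eta_{x,m}=0$ when it is closed.

In each case $\eta_{x,m}$ is a function of $\mathrm{pa}(A)$. Given the base, the added layers are independent, and each has the following properties.

1. If it is open, $\eta_{x,m}$ is a fair sign determined by the records of $Z$, by (8). It is independent of the records of $Z\setminus\{m\}$.
2. If it is closed, $\eta_{x,m}$ has mean zero given the records of $Z$. For $k\ge1$ this holds because $b_0$ is independent of $(b_k,d_1,\dots,d_k)$.
3. The records of $Z\setminus\{m\}$ have the same distribution whether it is open or closed, since they involve only the $d_i$.

Now set
$$
\pi=p+\delta\sum_{x\in\mathcal X}\prod_{m\in N}\eta_{x,m}.
$$
By properties 1 and 2,
$$E(\pi\mid\text{base},Z)=p+\delta\,\mathbf 1\{g=1\}\,\zeta,$$
where, on $\{g=1\}$, $\zeta=\prod_m\eta_{x,m}$ for the realized base value $x$ of $N$. This expression is a function of $Z$, so it equals $r=e_Z$.

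The set $T$ omits some $m\in N$, because $g$ is a nonconstant function of $N$ that is independent of $T$ in the base. By property 1, on $\{g=1\}$ the sign $\zeta$ is fair given the base and $T$. Hence
$$
E\{(r,h(r))\mid\text{base},T\}=\big(p,\ h(p)+\gamma\mathbf 1\{g=1\}\big). \tag{10}
$$
By property 3, the conditional distribution of the added records of $T$ depends on the base only through the base values of $N\cap T$. Thus $g$ remains independent of $T$, and $\xi_T$ is constant.

On the other hand, $g$ is a function of $S$. By (10), $E(h_S\mid g)=h(p)+\gamma\mathbf 1\{g=1\}$, so $\xi_S$ is not constant.

*Positivity and faithfulness.* All the laws above are finite. Give every vertex at least two states, adding unused states if needed, and keep $\pi$ in $(0,1)$ at every parent configuration.

Near the resulting conditional probability tables, $\psi$ and (2) are continuous. Each is built from finite sums of cell probabilities times bounded quantities that are continuous wherever the cell has positive probability. For a DAG with fixed finite state spaces, the unfaithful tables have Lebesgue measure zero (Meek 1995). Any finite collection of strict inequalities between bounds therefore persists at some strictly positive, faithful law. $\square$

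### A.6 Proof of Theorem 2 and Corollary 1

Fix a nonempty $B\in\mathcal B$. For each $T\subseteq Z$ with $B\not\preceq_O T$, use Lemma 3(b) in a separate layer. This gives a fair sign that is a function of $O$ and of $B$, and is independent of $T$. By Lemma 3(c), the set $T=\varnothing$ is among those used.

Let $g_B$ be the product of these signs. It is a fair sign and a function of both $O$ and $B$. For every $T\subseteq Z$,
$$
E(g_B\mid T)=\begin{cases}g_B&B\preceq_O T,\\0&\text{otherwise.}\end{cases}
$$
The second line holds because one of the independent factors has conditional mean zero. The first follows from Lemma 3(a), which gives $\|E(g_B\mid T)\|\ge1=\|g_B\|$. Use independent layers for different $B$, so that the $g_B$ are orthonormal.

Choose $p$ with $h'(p)\ne0$. Set $\pi\equiv p$ and $Y(a)=\sum_Bu_{aB}g_B$. By (4), for a constant $v_0$ not depending on $S$,
$$
V(S)=v_0+\sum_{\substack{B\in\mathcal B\setminus\{\varnothing\}\\ B\preceq_O C_O(S)}}q(u_{1B},u_{0B}),
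$$
where
$$
q(u_1,u_0)=\rho(p)(u_1-u_0)^2-\frac{u_1^2}{p}-\frac{u_0^2}{1-p}.
$$
We have $q(1,1)<0$ and $q(p,p-1)=\rho(p)-1>0$. By homogeneity, $q$ takes every real value.

By Lemma 3(c), $\preceq_O$ is a partial order on $\mathcal B$. If $\varnothing\in\mathcal B$, first subtract $t(\varnothing)$ from $t$. Proceeding along a linear extension of the order, choose the values $q(u_{1B},u_{0B})$ successively so that the displayed sum equals $t(B')$ at each $B'\in\mathcal B$. This proves the first assertion. The second follows by taking $t$ injective and applying the perturbation argument of A.5. $\square$

*Corollary 1.* Given a simple graph $\Gamma$ on $\{1,\dots,n\}$, let the covariates be independent fair signs $W_1,\dots,W_n$, each a root whose only child is $Y$. Set $\pi\equiv1/2$ and
$$
Y(1)=\sum_iW_i+\sum_{ij\in\Gamma}W_iW_j,\qquad Y(0)=\sum_iW_i-2\sum_{ij\in\Gamma}W_iW_j.
$$
For the ATT, $\rho(1/2)=2$ and $q(u_1,u_0)=-4u_1u_0$. Equation (4) gives
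$$
V(S)=v_0-4|S|+8\,\#\{\text{edges of }\Gamma\text{ within }S\}.
$$
Removing an endpoint of an edge within $S$ lowers $V$. The minimizers are therefore the maximum independent sets of $\Gamma$, and finding one is NP-hard (Karp 1972). $\square$

### A.7 Proof of Theorem 4 and Corollary 2

*Upper bound.* Let $T$ be valid. The sets $O$ and $T\cup O$ are valid, and Lemma 2(a) gives $V(O)\le V(T\cup O)$. By (1), identity (3) applies to $T\subseteq T\cup O$, with $\Delta_a=\mu_a(O)-\mu_a(T)$.

If $M\subseteq T$, then $\Delta_1-\Delta_0=\tau_O-\tau_T=0$. Hence $V(O)\le V(T)$.

Otherwise, note that $r\in[c,1-c]$. Thus $k_T\le\Lambda h_T^2$ holds with $\Lambda=\Lambda_1$ in general, and with $\Lambda=\Lambda_0$ if $N\subseteq T$. Using (3), (7) and $E(\Delta_a^2\mid T)\le\sigma_a^2(T)$, we obtain
$$
D^2\{V(O)-V(T)\}\le(\Lambda-1)E\Big[h_T^2\Big\{\frac{\Delta_1^2}{e_T}+\frac{\Delta_0^2}{1-e_T}\Big\}\Big]\le(\Lambda-1)D^2V(T).
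$$
This proves the upper bound on $R(O)$ in all three cases.

*Sets that omit part of $O$.* Suppose $o\in O\setminus S$. Let $o$ record a fair sign $w$ that no other covariate records. Take $\pi\equiv1/2$ and $Y(0)=Y(1)=w$. This law belongs to $\mathcal P(M,c)$, and $V(O)=0<V(S)$. Hence $R(S)=\infty$.

*Lower bound.* Let $S\supseteq O$. In the first case of the theorem, $R(S)\ge1$ trivially. In the other cases, choose an incomplete $T$ and a vertex $o\in M\setminus T$.

Suppose we have a layer in which $r$ has distribution $\nu$ on $[c,1-c]$ and is independent of $T$. Put $p=\int x\,d\nu(x)$. In an independent layer, let $o$ alone record a fair sign $w$. Set $Y(1)=pw$ and $Y(0)=-(1-p)w$.

Then $\psi=0$, $\tau_T=0$, $\xi_T=(p,D)$ and $\tau_S=w$, and both residual variances given $S$ vanish. By (2),
$$
V(T)=1,\qquad V(S)=\frac{\int K\,d\nu}{(\int h\,d\nu)^2}.
$$
Constant propensities realize every point mass $\nu$, so $R(S)\ge\Lambda_0$. If $h$ is affine, then $K$ is affine too. In that case $\Lambda_1=\Lambda_0$ and the proof is complete.

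It remains to treat the third case for nonaffine $h$. Choose the incomplete set $T$ so that it omits a vertex of $N=C_{\mathrm{pa}(A)}(Z)$. Since $T\subseteq Z$ and the two sets have different cores relative to $\mathrm{pa}(A)$, Lemma 3(c) gives $Z\not\preceq_{\mathrm{pa}(A)}T$.

Use Lemma 3(b) in $n$ layers. This yields $n$ independent fair signs that are functions of $\mathrm{pa}(A)$ and of $Z$, and are jointly independent of $T$. Let $\pi$ be any function of these signs with values in $[c,1-c]$. Then $r=\pi$, and $r$ is independent of $T$. As $n$ varies, the attainable distributions $\nu$ are weakly dense. Since $K$ and $h$ are continuous, $R(S)\ge\Lambda_1$. $\square$

*Corollary 2.* The set $\mathrm{pa}(A)$ is valid, and every valid set contains $O\cap\mathrm{pa}(A)$. So there is no incomplete set exactly when $M\subseteq\mathrm{pa}(A)$. Also $\Lambda_1\ge\Lambda_0>1$, which proves the equivalence.

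For the ATT, $\rho(x)=1/x$, and for the ATC, $\rho(x)=1/(1-x)$. Both weights are affine, so $\Lambda_1=\Lambda_0=1/c$. For the ATO, $K=h-3h^2$, and Jensen's inequality gives
$$
\frac{\int K\,d\nu}{(\int h\,d\nu)^2}\le\frac1{\int h\,d\nu}-3\le\frac1{c(1-c)}-3.
$$
Equality holds for the point mass at $c$, so again $\Lambda_0=\Lambda_1$. $\square$

### A.8 Proofs of Propositions 1 and 2

*Proposition 1.* We use the ancestral separator test of van der Zander, Liśkiewicz, and Textor (2019). For $I\subseteq Q\subseteq Z$, a valid set $S$ with $I\subseteq S\subseteq Q$ exists if and only if
$$Q\cap\mathrm{an}\{O\cup\mathrm{pa}(A)\cup N\cup I\}$$
is valid. Indeed, the moral graph for this candidate is a subgraph of the moral graph for any such $S$, and the candidate contains every vertex of $S$ in that subgraph.

Use the test to find one valid set, and let $B$ be its core. Then $\mathcal B=\{B\}$ if and only if both of the following hold:

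1. No valid set omits a vertex of $B$.
2. $O\perp_G\{z\}\mid B$ for every $z\in Z$ that belongs to some valid set.

Both conditions are necessary, because $C_O(S)=B$ implies $B\subseteq S$ and $O\perp_G S\mid B$. Conversely, the two conditions and composition give $C_O(S)\subseteq B$ for every valid $S$. The core is itself valid, so condition 1 forces equality.

Checking the conditions takes $O(|Z|)$ separation tests, each of which is a graph search. Theorem 3 completes the proof. $\square$

*Proposition 2.* If $T\not\preceq_O S$ for some valid $T$, Case 1 of A.5 gives $R(S)=\infty$.

For the converse, the coefficients in (2) are bounded above and below by positive constants that depend only on $h$ and $c$. Thus, for valid $Q$, $D^2V(Q)$ is within constant factors of
$$
\|\tau_Q-\psi\|^2+\sum_{a=0}^1\|Y(a)-\mu_a(Q)\|^2.
$$
Suppose $T\preceq_O S$. Apply Lemma 3(a) to $E\{Y(a)\mid X\}$, which is a function of $O$. This gives $\|Y(a)-\mu_a(S)\|\le\|Y(a)-\mu_a(T)\|$. The triangle inequality then gives
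$$
\|\tau_S-\psi\|\le\|\tau_T-\psi\|+2\sum_{a=0}^1\|Y(a)-\mu_a(T)\|.
$$
Hence $V(S)$ is at most a constant multiple of $V(T)$, uniformly over $\mathcal P(O,c)$. $\square$

## References

Geiger, D., and J. Pearl. 1990. "On the Logic of Causal Models." In *Uncertainty in Artificial Intelligence 4*.

Hahn, J. 1998. "On the Role of the Propensity Score in Efficient Semiparametric Estimation of Average Treatment Effects." *Econometrica* 66.

Hahn, J. 2004. "Functional Restriction and Efficiency in Causal Inference." *Review of Economics and Statistics* 86.

Henckel, L., E. Perković, and M. H. Maathuis. 2022. "Graphical Criteria for Efficient Total Effect Estimation via Adjustment in Causal Linear Models." *Journal of the Royal Statistical Society, Series B* 84.

Karp, R. M. 1972. "Reducibility among Combinatorial Problems." In *Complexity of Computer Computations*.

Kim, J., Y. D. Youn, S. Yoo, S. Cho, and S. Lee. 2026. "Uniformly Optimal Nonparametric Adjustment: A Complete Graphical Characterization." arXiv:2612.33308.

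Kitagawa, T., and C. Muris. 2016. "Model Averaging in Semiparametric Estimation of Treatment Effects." *Journal of Econometrics* 193.

Lauritzen, S. L., A. P. Dawid, B. N. Larsen, and H.-G. Leimer. 1990. "Independence Properties of Directed Markov Fields." *Networks* 20.

Li, F., K. L. Morgan, and A. M. Zaslavsky. 2018. "Balancing Covariates via Propensity Score Weighting." *Journal of the American Statistical Association* 113.

Meek, C. 1995. "Strong Completeness and Faithfulness in Bayesian Networks." In *Proceedings of UAI*.

Okubo, S. 2026. "Optimal Covariate Adjustment beyond the Average Treatment Effect: Treated-Population and Overlap-Weighted Estimands." arXiv:2609.11222.

Poh, K. L., and E. Horvitz. 1996. "A Graph-Theoretic Analysis of Information Value." In *Proceedings of UAI*.

Rotnitzky, A., and E. Smucler. 2020. "Efficient Adjustment Sets for Population Average Causal Treatment Effect Estimation in Graphical Models." *Journal of Machine Learning Research* 21.

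Runge, J. 2021. "Necessary and Sufficient Graphical Conditions for Optimal Adjustment Sets in Causal Graphical Models with Hidden Variables." In *Advances in Neural Information Processing Systems* 34.

Shpitser, I., T. VanderWeele, and J. M. Robins. 2010. "On the Validity of Covariate Adjustment for Estimating Causal Effects." In *Proceedings of UAI*.

Smucler, E., F. Sapienza, and A. Rotnitzky. 2022. "Efficient Adjustment Sets in Causal Graphical Models with Hidden Variables." *Biometrika* 109.

van der Zander, B., M. Liśkiewicz, and J. Textor. 2019. "Separators and Adjustment Sets in Causal Graphs: Complete Criteria and an Algorithmic Framework." *Artificial Intelligence* 270.

van Merwijk, C., R. Carey, and T. Everitt. 2022. "A Complete Criterion for Value of Information in Soluble Influence Diagrams." In *Proceedings of AAAI* 36.

Wang, Y., Y. Liu, and S. Yang. 2025. "Rate Doubly Robust Estimation for Weighted Average Treatment Effects." *Journal of Causal Inference* 13.

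White, H., and X. Lu. 2011. "Causal Diagrams for Treatment Effect Estimation with Application to Efficient Covariate Selection." *Review of Economics and Statistics* 93.
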